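\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lat}[1]{\langle #1\rangle}

\begin{document}

\title{The K3 surfaces which are Hessians of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all transcendental lattices of Hessian K3 surfaces of cubic
surfaces, and all those of Hessians of smooth cubic surfaces. In both cases
the lattice alone decides whether a K3 surface is such a Hessian. Exactly 128
lattices occur only for singular cubics, and we list them.
\end{abstract}

\maketitle

The Hessian of a general cubic surface is birational to a K3 surface with
transcendental lattice $T_{gen}=U\oplus U(2)\oplus A_2(-2)$, see \cite{DK}.
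Dardanelli and van Geemen \cite{DvG} computed the transcendental lattices of
some twenty special families of Hessians, and they found the primitive
sublattices of rank two of $T_{gen}$. Sarti \cite{Sa} used the latter result as
a test for a K3 surface to be a Hessian. Koike proved that the period map is
injective on smooth cubics with a Sylvester form \cite{Ko1} and described it for
the cubics without one \cite{Ko2}. Its Heegner divisors were studied further by
Kond\=o \cite{Kon}.

Here we find all the lattices which occur, for every Picard number.
Theorem \ref{all} characterizes the K3 surfaces which are Hessians of cubic
surfaces by conditions on the reductions of the transcendental lattice modulo
primes. Our main result, Theorem \ref{main}, says that such a K3 surface is the
Hessian of a \emph{smooth} cubic surface unless its transcendental lattice is in
an explicit list. The list has $8$, $41$, $78$ and $1$ members of rank $2$, $3$,
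$4$ and $5$. For instance, a K3 surface with Picard number $20$ and
transcendental lattice
$T=\left(\begin{smallmatrix}2n&a\\a&2m\end{smallmatrix}\right)$
is the Hessian of a smooth cubic surface if and only if $anm$ is even and
$$
T\not\cong\lat{2}\oplus\lat{2d},\qquad d=1,2,3,4,6,7,10,16 .
$$
In the last section we also complete the list of lattices of Sylvester forms
with nodes and Eckardt points, which settles a case left open in \cite{DvG}.

The analogous problem for K3 surfaces covering an Enriques surface was solved by
Sert\"oz \cite{Se} for Picard number $20$, and by Brandhorst, Sonel and Veniani
\cite{BSV} in general. The idea of relating the exceptions to idoneal genera is
taken from \cite{BSV}, and we use their computer-assisted count of these genera
in rank three. The facts we need about the period map are deduced from a theorem
of Wang and Williams \cite{WW}. The exceptions of rank four are indexed by
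idoneal numbers. The count $78$, and with it the total $128$, depends on the
completeness of Euler's list of these numbers, which follows from the recent
preprint \cite{O}. Nothing else depends on \cite{O}.

\section{Hessians and their periods}

\subsection{The Hessian}
Let $F$ be a complex cubic form in four variables, $H_F$ its Hessian determinant
and $Y_F$ the quartic $H_F=0$. We call a K3 surface $X$ the Hessian of the cubic
surface $F=0$ if $Y_F$ is reduced, irreducible and birational to $X$. Since a
quartic has trivial dualizing sheaf, this means that $Y_F$ has only rational
double points and that $X$ is its minimal resolution $X_F$.

The $SL(4)$-invariants of degree divisible by $8$ form the polynomial ring on
Salmon's invariants $I_8,I_{16},I_{24},I_{32},I_{40}$. Its Proj is the moduli
space $\cM=\PP(1,2,3,4,5)$. Let $Z\subset\cM$ be the irreducible curve
$I_{24}=I_{32}=I_{40}=0$. A point outside $Z$ corresponds to a single
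isomorphism class of cubic surfaces (\cite{DvG}, 6.1).

\subsection{Lemma}\label{rdp}
If one of $I_{24},I_{32},I_{40}$ is non-zero at $F$, then $Y_F$ has only rational
double points.

\begin{proof}
The formulas for the invariants in \cite{DvG}, 6.3 and 6.6, show that every point
of $\cM-Z$ is represented by a form, possibly singular, of one of three types:
$$
\begin{array}{ll}
\sum_{i=0}^4\lambda_ix_i^3,\quad \sum_{i=0}^4 x_i=0,&\lambda_0\cdots\lambda_4\neq0,\\[2pt]
x_1^3+x_2^3+x_3^3-x_0^2(a_0x_0+3a_1x_1+3a_2x_2+3a_3x_3),\quad&a_1a_2a_3\neq0,\\[2pt]
x_1^3+x_2^3+2\lambda x_3^3-3x_3(\mu x_1x_3+x_2x_3+x_0^2),&\mu\neq0.
\end{array}
$$
For the first type, the Sylvester forms, $Y_F$ is given by
$\sum(\lambda_ix_i)^{-1}=0$. It meets the pentahedron $x_0\cdots x_4=0$ in the ten
edges, and along these it is smooth except for nodes at the ten vertices. Any
other singular point can be scaled so that $\lambda_ix_i^2=1$ for all $i$. The
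quadratic part of the equation there is the form induced by
$\sum\xi_i^2/x_i$ on $x^\perp/\CC x$. It is non-degenerate, so the point is a node.

For the other two types, projection from $(1:0:0:0)$ makes $Y_F$ birational to a
double plane branched over a sextic $x_1x_2x_3C=0$ (\cite{DvG}, 5.2 and 5.3),
where respectively
$$
\begin{array}{l}
C=a_0^2x_1x_2x_3-4(a_1x_1+a_2x_2+a_3x_3)(a_1^2x_2x_3+a_2^2x_1x_3+a_3^2x_1x_2),\\[2pt]
C=x_1x_2(\mu x_1+x_2-2\lambda x_3)+x_3^2(x_1+\mu^2x_2).
\end{array}
$$
The first cubic meets each coordinate line in three distinct points. The second
meets $x_3=0$ in three distinct points. It is simply tangent to the other two
lines on $x_3=0$, and transversal to them at $(0:0:1)$. So $C$ is reduced, and on
the three lines the sextic has only singularities of type $A_1$, $D_4$, $D_6$.
Its other singularities are those of a reduced cubic curve, so they are simple
too. Hence the double plane is birational to a K3 surface.
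\end{proof}

\subsection{Lattices}\label{lattices}
We write $\lat{a_1,\ldots,a_n}$ for a diagonal lattice and $[a,b,c]$ for the
lattice with Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Thus $U=[0,1,0]$ and
$A_2=[2,1,2]$. For a lattice $K$ we put $K_p=K\otimes\ZZ_p$, and $b_K$ is the
bilinear discriminant form on $K^*/K$. The form on $\ZZ/n\ZZ$ with value $a/n$ on
a generator is denoted by $(a/n)$, so $b_{A_2}=(2/3)$.

The genus of an odd lattice $K$ is determined by its signature and by $b_K$
(\cite{N}, Cor.\ 1.16.3). If an indefinite lattice of rank $n\geq3$ and
determinant $d$ is not unique in its genus, then both of the following hold
(\cite{CS1}, Ch.\ 15, Thms.\ 19 and 21):
\begin{enumerate}
\item over some $\ZZ_p$ it is diagonal with entries of pairwise distinct valuations;
\item $k^{n(n-1)/2}$ divides $4^{[n/2]}d$ for some non-square positive integer
$k\equiv0,1\bmod4$.
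\end{enumerate}

\subsection{An odd lattice}\label{odd}
We write
$$
N=U\oplus A_2(-1),\qquad M=T_{gen}=U\oplus N(2).
$$
Let $e,f$ be the standard basis of the first summand of $M$, and let
$\pi:M\to U/2U$ be the projection. It preserves $x\cdot y$ and $x^2/2$ modulo $2$.
Thus $x^2\equiv2\bmod4$ if and only if $\pi(x)=e+f$. This applies to the
\emph{roots} of $M$, the vectors of square $-2$. As Allcock \cite{A} did for
Enriques surfaces, we pass to the sublattice
$$
\pi^{-1}\{0,e+f\}=L(2),\qquad L=\lat{1,-1}\oplus N,\qquad b_L=(1/3).
$$
It consists of the vectors having even product with one, or equivalently with
every, vector of square $2$ modulo $4$. The remaining vectors of $M$ are the
halves of the characteristic vectors of $L$, which form the coset $2e+2L$. Also,
$L$ is the only odd overlattice of index two of its even sublattice
$U(2)\oplus N$. Hence
$$
\Gamma:=O(M)=O(L)=O(U\oplus U(2)\oplus A_2(-1)).
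$$

The roots of $M$ are the vectors of square $-1$ of $L$. The orthogonal complement
in $L$ of such a vector has rank $5$ and discriminant form $(1/3)$. It is odd, as
its rank and determinant are odd, so it is isomorphic to $\lat1\oplus N$ by
\ref{lattices}. Therefore $\Gamma$ is transitive on the roots.

Let $P$ be an odd lattice. For any embedding of $P(2)$ in $M$, the image under
$\pi$ contains $e+f$ and is orthogonal to it, so $P\subset L$. Moreover $P(2)$ is
primitive in $M$ if and only if $P$ is primitive in $L$ and contains no
characteristic vector of $L$. The same holds over $\ZZ_2$. Since $L/2L$ is
non-degenerate, the last condition says that the complement of $P$ in $L$ is odd.

\subsection{The period domain}
Let $\cA=\{\omega\in M\otimes\CC:\omega^2=0,\ \omega\cdot\bar\omega>0\}$ and
$\cD=\cA/\CC^*$. For $\omega\in\cA$, let $T_\omega$ be the smallest primitive
sublattice of $M$ whose complexification contains $\omega$. A modular form of
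weight $k$ is a $\Gamma$-invariant holomorphic function on $\cA$ which is
homogeneous of degree $-k$. By the last description of $\Gamma$ above and
\cite{WW}, Theorem 1.1 and Table 1, no.\ 20, the modular forms are a polynomial
ring on generators of weights $2,4,6,8,10$.

The next proposition follows by comparing this ring with the ring of invariants,
in the manner of Igusa and Vinberg. For the divisor $I_{40}=0$ the isomorphism in
it is due to Koike \cite{Ko2}. For the general nodal cubic see also \cite{Kon}.

\subsection{Proposition}\label{periods}
The cubic surfaces with a Hessian K3 surface are those parametrized by $\cM-Z$.
There is an isomorphism $\wp:\cM-Z\to\cD/\Gamma$ with the following properties. If
$\wp(F)=[\omega]$, then the transcendental lattice of $X_F$ is Hodge isometric to
$T_\omega$. The cubic is singular if and only if $\omega$ is orthogonal to a root.

\begin{proof}
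Let $V^\circ$ be the open set of cubic forms for which $Y_F$ has only rational
double points. By Lemma \ref{rdp} its complement lies in $I_{24}=I_{40}=0$. This
locus has codimension two, because $I_{24}$ and $I_{40}$ are irreducible (a factor
of an invariant is an invariant). For $F\in V^\circ$ let $\omega_F$ be the two-form
on $X_F$ given by the residue of $\Omega/H_F$, where $\Omega$ is the standard
homogeneous three-form on $\CC^4$. Then $\omega_{tF}=t^{-4}\omega_F$.

Over a small neighbourhood $W$ of a point of $V^\circ$, the family $Y_F$ has a
simultaneous resolution after a finite surjective base change $W'\to W$. We may
assume that $W'$ is irreducible and that the local system $H^2(X_F,\ZZ)$ is trivial
on it. The transcendental lattice of a very general fibre is a copy of $M$, and
its complexification contains the class of $\omega_F$ for all fibres. This gives a
holomorphic map $W'\to\cA$, and the fibre with image $\omega$ has transcendental
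lattice $T_\omega$.

Let $\phi$ be a modular form of weight $k$. Its pull-back to $W'$ is constant over
a very general $F\in W$, because there the identification of the transcendental
lattice with $M$ is unique up to $\Gamma$. So it descends to $W$. For the same
reason the functions so obtained glue to an $SL(4)$-invariant holomorphic function
on $V^\circ$, homogeneous of degree $4k$. By Hartogs' theorem it is a polynomial.
We have thus defined a homomorphism from the ring of modular forms to
$\CC[I_8,\ldots,I_{40}]$. It is injective, since the periods of Hessians fill a four
dimensional set (\cite{Ko1}, Thm.\ 2.1). Corresponding graded pieces have the same
dimension, so it is an isomorphism.

Hence $\cM$ is isomorphic to the Baily--Borel compactification of $\cD/\Gamma$, in
such a way that each $F\in V^\circ$ is semi-stable and is sent to its period. The
boundary is a closed curve, as $M$ contains isotropic planes. By Lemma \ref{rdp}
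it corresponds to a subset of $Z$, so it corresponds to $Z$. This proves all but
the last assertion.

The singular cubics form an irreducible divisor in $\cM-Z$. By \ref{odd}, the
periods orthogonal to a root form an irreducible divisor in $\cD/\Gamma$. It is
therefore enough to show that a general point of the first maps into the second.
Such a point is a Sylvester form with a node $x$, at which all $\lambda_ix_i^2$ are
equal. This point lies outside the pentahedron and is a node of $Y_F$. The
exceptional curve over it is disjoint from the twenty curves given by the edges
and vertices. These twenty curves deform with the $\lambda_i$ and span the general
N\'eron--Severi group (\cite{DvG}, 1.6). So the class of the exceptional curve is a
root of $M$ orthogonal to the period.
\end{proof}

\subsection{Corollary}\label{criterion}
A projective K3 surface $X$ with transcendental lattice $T$ is the Hessian of a
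cubic surface if and only if $T$ has a primitive embedding in $M$. It is the
Hessian of a smooth cubic surface if and only if there is such an embedding for
which $T^\perp$ contains no root.

\begin{proof}
The conditions are necessary by Proposition \ref{periods}. Conversely, a primitive
embedding sends the period of $X$ to some $\omega\in\cA$ with $T_\omega=T$. Choose
$F$ with $\wp(F)=[\omega]$. As $T$ has rank at most $6$, the Hodge isometry between
the transcendental lattices of $X$ and $X_F$ extends to $H^2$
(\cite{N}, Thm.\ 1.14.4). So $X\cong X_F$ by the Torelli theorem. Finally, the roots
orthogonal to $\omega$ are those in $T^\perp$.
\end{proof}

\section{The transcendental lattices of Hessians}

\subsection{Reduction modulo a prime}\label{hensel}
For an even lattice $Q$ we regard $Q/pQ$ as a quadratic space over $\FF_p$, possibly
degenerate. Its form is $x^2$ for odd $p$ and $x^2/2$ for $p=2$. For an odd lattice
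we give $Q/2Q$ the form $x^2\bmod4$. An embedding of such spaces is an injective
linear map preserving the forms.

Let $R$ be a unimodular $\ZZ_p$-lattice. If $p$ is odd, or if $Q$ and $R$ are even,
then by Hensel's lemma every embedding $Q/pQ\to R/pR$ lifts to a primitive embedding
$Q_p\to R$ (cf.\ \cite{Kn}). The same is true for $p=2$ and odd lattices, provided
the image does not contain the characteristic class $w$ of $R$.

To see this, suppose that lifts $x_i\in R$ of the images of a basis have the right
products modulo $2^k$ and the right squares modulo $2^{k+1}$. This holds for $k=1$.
Replace $x_i$ by $x_i+2^ky_i$, with $y_i\cdot w$, and hence $y_i^2$, even. The
products change by $2^k(x_i\cdot y_j+x_j\cdot y_i)$ modulo $2^{k+1}$, and the squares
by $2^{k+1}x_i\cdot y_i$ modulo $2^{k+2}$. As $w$ and the $x_i$ are independent modulo
$2$, all $x_i\cdot y_j$ can be prescribed modulo $2$. So we can pass from $k$ to $k+1$.

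\subsection{Theorem}\label{all}
A projective K3 surface with transcendental lattice $T$ is the Hessian of a cubic
surface if and only if either $T\cong T_{gen}$, or $T$ has rank at most $5$ and
satisfies the following three conditions.
\begin{enumerate}
\item For each prime $p\geq5$ dividing $\det T$, the space $T/pT$ embeds in $M/pM$.
\item One can write $T_3=Q$ or $T_3\cong Q\oplus\lat{-3}$, where $Q/3Q$ embeds in the
space $\lat{1,1,1,1,-1}$ over $\FF_3$.
\item One of the following holds:
\begin{enumerate}
\item $T_2\cong U\oplus P(2)$ with $P$ even, and $P/2P$ embeds in $N/2N$;
\item $T=P(2)$ with $P$ even, and $P/2P$ embeds in $(U\oplus N)/2(U\oplus N)$;
\item $T=P(2)$ with $P$ odd, and $P/2P$ has an embedding in $L/2L$ which misses the
characteristic class.
\end{enumerate}
\end{enumerate}

\begin{proof}
By Corollary \ref{criterion} we have to decide when $T$ embeds primitively in $M$,
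and we may assume that its rank is at most $5$. Primitive embeddings $T_p\to M_p$ for
all $p$ yield, by the theorems of Hasse--Minkowski and Witt, a primitive embedding in
a lattice of the genus of $M$. By \ref{lattices} that lattice is $M$. So the question
is local.

For $p\geq5$ the lattice $M_p$ is unimodular and \ref{hensel} gives (1). The condition
is automatic if $p\nmid\det T$.

Next, $M_3\cong\lat{1,1,1,1,-1}\oplus\lat{-3}$. Let $T_3\subset M_3$ be primitive. If
$T/3T$ misses the radical of $M/3M$, it embeds in the quotient by the radical.
Otherwise a vector of $T_3$ lifting the radical spans an orthogonal summand $\lat{-3}$
of both $T_3$ and $M_3$. So (2) is necessary, and it is sufficient by \ref{hensel}.

Let $T_2\subset M_2$ be primitive. If some product on $T$ is odd, then
$\pi(T_2)=U/2U$ and $T_2$ contains a hyperbolic plane. By Witt cancellation its
complement in $M_2$ is $N(2)_2$, which gives (a). Otherwise $T=P(2)$. If $P$ is odd we
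get (c) from \ref{odd}. If $P$ is even, then $e+f\notin\pi(T_2)$. After exchanging $e$
and $f$ if necessary, $T_2$ lies in the completion of
$(\ZZ e+2\ZZ f)\oplus N(2)=(U\oplus N)(2)$, which gives (b).

Conversely, (a) and (c) give primitive embeddings by \ref{hensel} and \ref{odd}. In
case (b), the zeros of the quadratic form span the six dimensional space, so the image
of $P/2P$ misses one of them. By Witt's theorem we may assume that it misses the class
of $2f$. A lift of this embedding is then primitive in $M_2$.
\end{proof}

\section{Exceptional lattices}

\subsection{Definition}
An even lattice $T$ of signature $(2,r-2)$ is \emph{exceptional} if it embeds
primitively in $M$, and $T^\perp$ contains a root for every primitive embedding.
Clearly $r\leq5$ in that case. By Corollary \ref{criterion} these are the lattices of
the Hessians which are not Hessians of any smooth cubic. Following \cite{BSV}, a genus
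of positive definite lattices is \emph{idoneal} if each of its members contains a
vector of square $1$.

\subsection{Lemma}\label{half}
An exceptional lattice is of the form $P(2)$ with $P$ odd.

\begin{proof}
By \ref{odd} we may assume that $T\subset M$ is orthogonal to $e-f$. Then $T=P(2)$ with
$P$ primitive in $\lat1\oplus N$. Suppose that $P$ is even. Then it is primitive in the
even sublattice $\ZZ g\oplus N$, where $g^2=4$.

We can arrange that some vector of $P$ has odd $g$-coordinate. If none has, take a
primitive vector $ag+n$ of $P$, so that $n\notin2N$. The lattice $N$ has odd determinant
and is generated by isotropic vectors. Hence $n\cdot u$ is odd for some isotropic
$u\in N$. Now apply the isometry
$$
x\longmapsto x+(x\cdot u)g-(x\cdot g+2\,x\cdot u)u
$$
of $\ZZ g\oplus N$, which adds $x\cdot u$ to the $g$-coordinate.

The map $g\mapsto e+4f$ defines a primitive embedding of $(\ZZ g\oplus N)(2)$ in $M$.
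The image of $T$ then contains a vector $x$ with $\pi(x)=e$. This vector has odd product
with every root, so $T$ is not exceptional.
\end{proof}

\subsection{Lemma}\label{glue}
Let $P$ and $K$ be odd lattices of signatures $(2,r-2)$ and $(6-r,0)$. There is a
primitive embedding of $P$ in $L$ with complement $K(-1)$ if and only if
$$
{\rm(I)}\quad b_K\cong b_P\oplus(2/3)\qquad{\rm or}\qquad
{\rm(II)}\quad b_P\cong b_K\oplus(1/3).
$$

\begin{proof}
Suppose the embedding exists. For $p\neq3$ the lattice $L_p$ is unimodular, so the
$p$-parts of $b_P$ and $b_K$ agree. The radical of $L/3L$ is a line. If it is not in
$P/3P$, then $L/3L\to(P/3P)^*$ is onto, so its kernel, which contains the radical, is
$P^\perp/3P^\perp$. Thus the radical lifts to a vector $u$ of $P^\perp$ or of $P$. As
$u/3$ generates $L^*/L$, the vector $u$ spans an orthogonal summand $\lat3$ of $L_3$
with unimodular complement. This gives (I) if $u\in P^\perp$ and (II) if $u\in P$.

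Conversely, glue $P$ and $K(-1)$ along the common summand of $b_P$ and $b_K$. The result
is an odd lattice of signature $(2,4)$ with discriminant form $(1/3)$, in which both are
primitive. By \ref{lattices} it is isomorphic to $L$.
\end{proof}

\subsection{Proposition}\label{idoneal}
Let $P$ be an odd lattice of signature $(2,r-2)$ with $r\leq5$. Below, $K$ denotes an odd
positive definite lattice of rank $6-r$.
\begin{enumerate}
\item If some $K$ satisfies (I), then $P(2)$ is exceptional if and only if the genus of
$K$ is idoneal.
\item If none satisfies (I), then $P(2)$ is exceptional if and only if some $K$ in an
idoneal genus satisfies (II).
\item If $K$ satisfies (II), then a lattice satisfying (I) exists if and only if $U$ is an
orthogonal summand of $K_3$.
\end{enumerate}

\begin{proof}
Let $G_I$ and $G_{II}$ be the sets of lattices satisfying (I) and (II). Each is empty or
a full genus, by \ref{lattices} and cancellation for forms on $3$-groups. By \ref{odd} and
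Lemma \ref{glue}, $P(2)$ is exceptional if and only if $G_I\cup G_{II}$ is not empty and
all its members represent $1$. This gives (2).

Let $K\in G_{II}$, and note that $b_{U(3)}=(1/3)\oplus(2/3)$. If $K_3=U\oplus R$, then the
sublattice of index three with completion $U(3)\oplus R$ lies in $G_I$. Conversely, a
member of $G_I$ has discriminant form $b_K\oplus b_{U(3)}$, so it has a summand $U(3)$ over
$\ZZ_3$. Enlarging this summand to $U$ gives a lattice in the genus of $K$. This proves (3).

In particular, if $G_I$ is not empty, every member of $G_{II}$ contains a member of $G_I$.
It then represents $1$ as soon as $G_I$ is idoneal, and (1) follows.
\end{proof}

\section{Picard number 20}

\subsection{Proposition}\label{rank2}
The exceptional lattices of rank two are the lattices $\lat{2,2d}$ with
$d=1,2,3,4,6,7,10,16$.

\begin{proof}
For an odd positive definite lattice $P$ of rank two, $K=P\oplus A_2$ satisfies (I). By
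Lemma \ref{half} and Proposition \ref{idoneal} we must decide when its genus is idoneal.
If it is, then $P$ represents $1$. So we may assume that
$$
P=\lat{1,d},\qquad K=\lat1\oplus A_2\oplus\lat d .
$$

Suppose first that $d$ is not in the list. We construct a Kneser neighbour of $K$ which does
not represent $1$. Let $p$ be an odd prime and let $v=(x,y,1)\in K$ with $p\nmid x$ and
$p\mid v^2$. Changing $x$ within its class modulo $p$, we may assume that $p^2\mid v^2$. Put
$$
K_v=\{k\in K:\ k\cdot v\equiv0\bmod p\},\qquad K'=K_v+\ZZ\,v/p .
$$
Over $\ZZ_p$ this replaces the unimodular plane spanned by $v$ and $(1,0,0)$ by an isometric
one, so $K'$ is in the genus of $K$. The only vectors of square $1$ in $K$ are
$\pm(1,0,0)$, and they are not in $K_v$. So a vector of square $1$ in $K'$ has the form
$w/p$, with
$$
w\in K,\qquad w^2=p^2,\qquad w\equiv jv\bmod pK,\qquad p\nmid j .
$$
In particular the first and last coordinates of $w$ are non-zero. We choose $v$ so that there
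is no such $w$.

If $d\equiv0\bmod3$ and $d\geq9$, take $p=3$, $x\equiv1$ and $y^2=2$. Then $w^2>9$.

If $d\equiv2\bmod3$ and $d\geq5$, take $p=3$, $x\equiv1$ and $y^2=6$. The middle component of
$w$ is non-zero with square divisible by $3$, so $w^2\geq1+6+5>9$.

There remain $d=13,19,22$ and some $d\geq25$. Take $p=5$, with $x\equiv2$ if $d=22$ and
$x\equiv1$ otherwise. A suitable $y$ exists since $A_2$ represents every class modulo $5$.
For $d\geq25$ we have $w^2>25$. In the other three cases the last coordinate of $w$ must be
$\pm1$, so $j\equiv\pm1$. For $d=22$ this gives $w^2\geq4+22$. For $d=13,19$ the first
coordinate must be $\pm1$, and then the middle one has the odd square $24-d$, which is
impossible.

Now let $d$ be in the list. In the notation of \cite{CS2}, the mass of the genus of $K$ is
$sc/6$, where
$$
s=\frac1{\pi^2}\sum_{(n,6d)=1}\Big(\frac{3d}n\Big)\frac1{n^2},\qquad
c=\prod_{p\mid6d}\frac{m_p(K)}{{\rm std}_p(K)} .
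$$
The group $O(K)$ has order $96$ for $d=1$ and order $48$ otherwise. The table gives the mass,
together with further odd lattices having the discriminant form of $K$. The order of each
orthogonal group is in parentheses.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|c|c|l}
d&s&c&{\rm mass}&\mbox{further lattices in the genus}\\ \hline
1&1/(6\sqrt3)&3^{3/2}/8&1/96&\\
2&1/(4\sqrt6)&6^{3/2}/8&1/32&\lat{1,1,1,6}\ (96)\\
3&1/9&9/8&1/48&\\
4&1/(6\sqrt3)&3^{3/2}/4&1/48&\\
6&5/(36\sqrt2)&9\sqrt2/4&5/96&\lat{1,2,3,3}\ (32)\\
7&10/21^{3/2}&21^{3/2}/32&5/96&\lat{1,1}\oplus[5,2,5]\ (32)\\
10&17/30^{3/2}&30^{3/2}/16&17/96&\lat{1,1,2,15}\ (32),\\
&&&&\lat{1,6}\oplus[2,1,3]\ (16),\\
&&&&\lat{1,2}\oplus[4,1,4]\ (16)\\
16&1/(6\sqrt3)&3^{3/2}&1/12&\lat1\oplus
\left(\begin{smallmatrix}2&1&1\\1&6&3\\1&3&6\end{smallmatrix}\right)\ (16)
\end{array}
$$
In each case $K$ and the listed lattices are pairwise non-isomorphic, and the reciprocals of
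the orders add up to the mass. So they are the whole genus. They all represent $1$.
\end{proof}

\section{Picard number 19}

\subsection{The ternary idoneal genera}\label{ternary}
There are exactly $110$ idoneal genera of rank three (\cite{BSV}, Table 1). We need
representatives, and we explain how to check them, so that only the number $110$ is quoted.
They are the lattices $K=\lat1\oplus B$, where $B$ is one of the $75$ lattices $\lat{a,c}$ with
$$
\begin{array}{ll}
a=1:&c=1,2,3,4,5,6,7,8,9,11,12,14,15,17,20,\\
&\phantom{c={}}21,23,24,29,36,39,41,44,56,84;\\
a=2:&c=2,3,4,5,6,8,10,13,16,22,40,70;\\
a=3:&c=3,4,5,6,9,10,12,18,21,30,45;\\
a=4:&c=4,6,8,12,24;\\
a=5:&c=5,8,10,25,40;\\
a=6:&c=6,9,16,18,24;\\
a=8:&c=8,16,40;\\
a=9:&c=9,12,21,24;\\
\multicolumn{2}{l}{(a,c)=(10,30),\ (12,12),\ (16,24),\ (21,21),\ (24,24),}
\end{array}
$$
or one of the $35$ lattices
$$
\begin{array}{lllll}
{}[2,1,2]&[2,1,3]&[2,1,5]&[2,1,6]&[2,1,18]\\
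{}[2,1,33]&[3,1,3]&[3,1,5]&[3,1,7]&[4,2,4]\\
{}[4,2,5]&[4,2,7]&[4,2,8]&[4,2,13]&[4,2,16]\\
{}[5,1,5]&[5,1,21]&[5,2,12]&[6,2,6]&[6,3,6]\\
{}[6,3,9]&[6,3,21]&[8,4,8]&[8,4,12]&[8,4,24]\\
{}[8,4,72]&[9,3,9]&[10,2,10]&[10,5,10]&[12,6,13]\\
{}[12,6,21]&[12,6,33]&[16,8,16]&[24,12,24]&[40,20,40].
\end{array}
$$
Their discriminant forms are distinct, so it suffices to see that each genus is idoneal. This
is clear for $\lat{1,1,1}$. Let $d=\det B>1$. By Siegel's formula and the class number formula,
the weighted average over the genus of the number of pairs $\pm x$ with $x^2=1$ is
$$
\nu=\frac{4h(-4d)}{d}\,\alpha\prod_{p\mid d,\ p>2}\beta_p,\qquad
\alpha=\frac{\sharp\{x\in K/8K:\ x^2\equiv1\bmod 8\}}{64}.
$$
Here $h(-4d)$ is the class number of primitive binary forms of discriminant $-4d$. The factor
$\beta_p$ is the local density divided by $1-p^{-2}$. It is $2p^2/(p^2-1)$ if $p$ divides the
Gram matrix of $B$. Otherwise it is $p/(p+(\frac{-t}p))$, where $t$ is a value of $B$ prime to $p$.

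For the $85$ lattices $B$ which do not represent $1$, the formula gives $\nu=1$. For example,
for $B=[6,3,21]$ it reads $\frac{32}{117}\cdot\frac32\cdot\frac94\cdot\frac{13}{12}=1$. In these
cases $b_B\not\cong(1/d)$, so the genus does not contain $\lat{1,1,d}$. Each member therefore has
at most one pair $\pm x$, and since $\nu=1$ it has exactly one.

For $B=\lat{1,d}$, let $n$ be the number of proper classes of positive binary lattices, odd or
even, with discriminant form $(1/d)$. Counting the vectors of square $1$ by their complements shows
that the genus has mass $n/(8\nu)$. Only $\lat{1,1,d}$ has two pairs $\pm x$, so the members which
represent $1$ have mass $n/8-1/16$. Thus the genus is idoneal if and only if $\nu=2n/(2n-1)$. This
holds in all listed cases, with
$$
\begin{array}{lll}
n=1:\ d=2,3,4,5,6,8,9,12,21,24;\quad&n=3:\ d=11,29,44;\quad&n=6:\ d=23;\\
n=2:\ d=7,14,15,17,20,36,56,84;&n=4:\ d=39,41.
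\end{array}
$$

\subsection{Proposition}\label{rank3}
There are $41$ exceptional lattices of rank three. They are the lattices $P(2)$ with $P$ in one
of the two tables below. In the first table $n=1,2,3,4,6,9,16,18,24$. In the second
$d=3,6,9,12,15,21,24,36,39,84$. (The columns $B$ are used in the proof.)
$$
\begin{array}{l|l||l|l}
P&B&P&B\\ \hline
\lat{2,n,-1}&\lat{6,n}&[2,1,2]\oplus\lat{-1}&\lat{3,3}\\
\lat{1,1,-1}&[2,1,2]&[2,1,2]\oplus\lat{-7}&\lat{3,21}\\
\lat{3,5,-1}&[6,3,9]&[2,1,3]\oplus\lat{-1}&\lat{1,15}\\
\lat{3,8,-1}&[9,3,9]&[3,1,3]\oplus\lat{-1}&\lat{1,24}\\
\lat{2,5,-3}&\lat{3,30}&[2,1,20]\oplus\lat{-1}&[6,3,21]\\
\lat{7,7,-3}&\lat{21,21}&[8,4,11]\oplus\lat{-1}&\lat{9,24}\\
\lat{1,1,-9}&[6,3,6]&[11,1,11]\oplus\lat{-1}&[12,6,33]\\
\lat{1,2,-16}&[10,2,10]&&
\end{array}
$$
$$
\begin{array}{l|l||l|l}
P&B&P&B\\ \hline
\lat{3,d,-1}&\lat{1,d}&\lat{3,5,-15}&[10,5,10]\\
\lat{6,12,-1}&\lat{4,6}&\lat{3,6,-16}&[10,2,10]\\
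\lat{3,3,-10}&\lat{3,10}&\lat{3,30,-10}&\lat{10,30}\\
\lat{3,3,-16}&[4,2,13]&[18,6,18]\oplus\lat{-1}&\lat{6,16}\\
\lat{3,3,-40}&[12,6,13]&&
\end{array}
$$

\begin{proof}
By Lemma \ref{half} and Proposition \ref{idoneal}, we have to find the odd lattices $P$ of signature
$(2,1)$ for which some $K=\lat1\oplus B$ from \ref{ternary} either satisfies (I), or satisfies (II)
and has no summand $U$ over $\ZZ_3$. Condition (I) says that $P\oplus A_2$ is in the genus of
$K\oplus U$. Condition (II) says that $P\oplus U$ is in the genus of $K\oplus A_2(-1)$.

In both cases $K$ must represent a number which is $2$ modulo $4$. Otherwise, over $\ZZ_2$, the
projection of $A_2$ to $U$, or of $U$ to $A_2(-1)$, would preserve $x^2/2$ modulo $2$. This is
impossible, as $U/2U$ and $A_2/2A_2$ are non-degenerate and not isometric. So $B$ represents a
number which is $1$ or $2$ modulo $4$.

In case (I), $b_B$ has a summand $(2/3)$. Thus $B$ contains a vector $v$ with $v\cdot B\subset3\ZZ$
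and $v^2\equiv6\bmod9$. The lattices of \ref{ternary} which satisfy this and the condition modulo
$4$ are the $23$ lattices $B$ of the first table.

In case (II), the unimodular Jordan component of $K_3$ is anisotropic and represents $1$, so it is
$\lat1$ or $\lat{1,1}$. Since $A_2(-1)_3\cong\lat{1,3}$, it must become isotropic after adding
$\lat1$. Hence it is $\lat{1,1}$. Equivalently, $3$ divides $\det B$ and $B$ represents a number
which is $1$ modulo $3$. Together with the condition modulo $4$, this leaves the $18$ lattices $B$
of the second table.

The listed lattices $P$ are odd. They satisfy $b_B\cong b_P\oplus(2/3)$ in the first table and
$b_P\cong b_B\oplus(1/3)$ in the second. So they represent exactly the genera we are looking for.
These genera are distinct within each table because the $b_B$ are, and no genus occurs in both
tables by \ref{idoneal}(3). Finally $|\det P|\leq900$, and $\det P$ is never divisible by $125$,
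$128$ or $432$. By \ref{lattices}(2) each $P$ is unique in its genus.
\end{proof}

\section{Hessians of smooth cubic surfaces}

\subsection{Idoneal numbers}\label{euler}
A positive integer $m$ is idoneal if $\lat{1,m}$ is unique in its genus. The idoneal genera of rank
two are exactly the genera of these lattices. Euler found the following $65$ idoneal numbers:
$$
\begin{array}{l}
1,2,3,4,5,6,7,8,9,10,12,13,15,16,18,21,22,24,25,28,30,33,37,40,42,\\
45,48,57,58,60,70,72,78,85,88,93,102,105,112,120,130,133,165,168,\\
177,190,210,232,240,253,273,280,312,330,345,357,385,408,462,520,\\
760,840,1320,1365,1848.
\end{array}
$$
By Weinberger's work \cite{W}, with the reduction to fundamental discriminants in \cite{Ka}, there
are at most two more. There are none unless the $L$-function of a quadratic character has an
exceptional real zero, which would lie in the interval $(7/8,1)$. It is proved in \cite{O} that no
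Dirichlet $L$-function vanishes for ${\rm Re}(s)>7/8$. Hence Euler's list is complete. We use this
only for the last sentence of the theorem.

\subsection{Theorem}\label{main}
A projective K3 surface with transcendental lattice $T$ is the Hessian of a smooth cubic surface if
and only if $T$ satisfies the conditions of Theorem \ref{all} and $T$ is not isomorphic to $P(2)$ for
one of the following lattices $P$:
\begin{enumerate}
\item $\lat{1,d}$, with $d=1,2,3,4,6,7,10,16$;
\item the $41$ lattices of rank three in Proposition \ref{rank3};
\item $\lat{3,m,-1,-1}$, with $m$ idoneal and $m\not\equiv2\bmod3$;
\item $[3,1,k]\oplus\lat{-1,-1}$, with $9k-3$ idoneal;
\item $\lat{1,3,-1,-1,-1}$.
\end{enumerate}
These lattices are pairwise non-isomorphic, and every K3 surface whose transcendental lattice is one
of the $P(2)$ is the Hessian of a nodal cubic surface. There are $62$ lattices in (3), $16$ in (4),
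and $128$ in all.

\begin{proof}
By Corollary \ref{criterion} we must show that the $P(2)$ are precisely the exceptional lattices. For
ranks two and three this was done in Propositions \ref{rank2} and \ref{rank3}. For ranks four and five
we apply Lemma \ref{half} and Proposition \ref{idoneal}.

In rank five we have $K=\lat1$. Only (II) is possible, and it gives the genus of (5).

In rank four we have $K=\lat{1,m}$ with $m$ idoneal. Here $K_3\cong U$ if and only if
$m\equiv2\bmod3$. For the other $m$, condition (II) reads $b_P\cong(1/m)\oplus(1/3)$ and gives the
genus of (3). Condition (I) requires $(2/3)$ to be a summand of $(1/m)$, that is $m=9k-3$. The
complementary summand is $(3/(3k-1))$, which is the discriminant form of $[3,1,k]$. This gives the
genus of (4).

The discriminant groups of these lattices are generated by at most two elements, so each lattice is
unique in its genus by \ref{lattices}(1). The lattices in (3) and (4) have the distinct determinants
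$3m$ and $3k-1$. In Euler's list only $2,5,8$ are congruent to $2$ modulo $3$, and $9k-3$ occurs for
$$
k=1,2,3,4,5,7,9,12,19,20,27,35,37,40,147,152 .
$$
By \ref{euler} the total is $8+41+62+16+1=128$.
\end{proof}

\subsection{Remark}
A positive definite lattice $[2n,a,2m]$ embeds primitively in $T_{gen}$ if and only if $anm$ is even
(\cite{DvG}, Lemma 1.7). This gives the statement on Picard number $20$ in the introduction. In
particular, every Kummer surface with Picard number $20$ is the Hessian of a smooth cubic surface.

The Hessian of a very general cubic with $k$ nodes has $P=\lat{1,3}\oplus\lat{-1}^{4-k}$
(\cite{DvG}, Prop.\ 3.2). For $k=1,2,4$ it is not the Hessian of any smooth cubic. For $k=3$ it is,
because $K=\lat3\oplus A_2$ satisfies (I) and does not represent $1$.

\section{Sylvester forms with nodes and Eckardt points}

\subsection{The remaining families}
Write the coefficients of a Sylvester form as $\lambda_i=m_i^{-2}$. The nodes of the cubic are those
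points $(\pm m_0:\ldots:\pm m_4)$ whose coordinates add up to zero. As in \cite{DvG}, we count each
equality $\lambda_i=\lambda_j$ as an Eckardt point. We write $T_{anb}$ for the transcendental lattice
of the Hessian of a very general Sylvester form with $a$ nodes and $b$ Eckardt points.

Two nodes differ, up to an overall sign, in exactly two signs. So if $m$ itself is a node, every
further node or Eckardt point imposes an equation $m_i=\pm m_j$. These equations define eleven nodal
families: six with one node, two with two nodes, two with three nodes, and Cayley's cubic. The lattices
of six of them are found in \cite{DvG}, Props.\ 3.2 and 4.2, where two possibilities are left for
$T_{1n4}$. Here are the other five.

\subsection{Proposition}
$$
\begin{array}{ll}
m=(a,a,b,c,-2a-b-c):\qquad&T_{1n1}=\lat{2,-12}\oplus U(2),\\
m=(a,a,b,b,-2a-2b):&T_{1n2}=\lat{2,4,-12},\\
m=(a,a,a,b,-3a-b):&T_{1n3}=\lat2\oplus U(6),\\
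m=(2,2,2,-3,-3):&T_{1n4}=\lat{6,12},\\
m=(a,a,b,-b,-2a):&T_{2n2}=\lat{2,2,-12}.
\end{array}
$$

\begin{proof}
Let $n$ be the number of nodes. The five families have codimension $n$ in the closures of the families
of smooth cubics with $1,2,3,4,1$ Eckardt points, where in the last case we use $\lambda_0=\lambda_1$.
By \cite{DvG}, Prop.\ 2.5, the transcendental lattice $T'$ for $1,2,3,4$ Eckardt points is
$$
U\oplus U(2)\oplus\lat{-12},\qquad U\oplus\lat{4,-12},\qquad U\oplus U(6),\qquad U(3)\oplus\lat4 .
$$
By the proof given there, the N\'eron--Severi group is rationally spanned by curves lying over the
pentahedron and over the planes $x_i+x_j=0$ with $\lambda_i=\lambda_j$. In each row the nodes lie
outside the pentahedron and outside the planes belonging to the larger family. So they give $n$
orthogonal roots in $T'$.

The lattice we are looking for is primitive in the complement of these roots. It equals that complement,
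because by Proposition \ref{periods} its rank is at least the number of moduli plus two. Thus it is
$P(2)$, where $(P\oplus\lat{-1}^n)(2)=T'\cap L(2)$. By the description of $L(2)$ in \ref{odd}, the
lattice $P\oplus\lat{-1}^n$ is, for the four lattices $T'$,
$$
\lat{1,-1,-6}\oplus U,\qquad\lat{1,-1,2,-6},\qquad\lat{1,-1}\oplus U(3),\qquad\lat{3,-3,2}.
$$
This determines $b_P$. In the fourth row $P$ is positive definite of rank two with discriminant group
$\ZZ/3\ZZ\times\ZZ/6\ZZ$, so $P=\lat{3,6}$. The first three families specialize to this surface. The last
one specializes, for $b=2a$, to the surface with $T_{3n4}=\lat{4,6}$. So $P$ is odd in every row, and in
the indefinite cases it is determined by $b_P$ and its signature, by \ref{lattices}.
\end{proof}

\end{document}
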